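\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}{\noindent{\it Proof}:}{\ $\Box$\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hW}{\widehat W}
\newcommand{\hP}{\widehat P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
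\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\ve}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{\bf On $q$-deformed Whittaker functions of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For every affine Lie algebra $\hg$ and every level $k\geq1$ we construct an explicit commuting family of finite order difference operators on the weight lattice of $\g$. We prove that the characters of the $\g$-stable Demazure modules of level $k$ form its unique normalized eigenfunction. For simply-laced $\g$ and $k=1$ the operators are the Hamiltonians of the $q$-deformed Toda chain, and for higher $k$ they are the same Hamiltonians in a new representation. We also show that the theorem fails without the stability condition.
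\end{abstract}

\section*{Introduction}

In \cite{GLO} Gerasimov, Lebedev and Oblezin proved that the $q$-deformed $\mathfrak{gl}_{\ell+1}$-Whittaker function becomes, after a simple normalization, the character of a Demazure module of $\widehat{\mathfrak{gl}}_{\ell+1}$ (\cite[Theorem 3.2]{GLO}). The modules which appear are the $\mathfrak{gl}_{\ell+1}$-stable Demazure modules of level one. In this paper we extend this theorem to all affine Lie algebras and all levels (see Theorem \ref{main}). We define a $q$-deformed Toda chain of level $k$ by means of alcove paths, and show that its Whittaker function is the character $F_\lambda$ of the stable Demazure module of level $k$. For a minuscule weight $\omega$ the eigenvalue equation reads
$$
\sum_{\nu\in W\omega}(\sT_\nu F)(\lambda)=\chi_\omega\,F_\lambda ,
$$
where $\sT_\nu$ is the shift by $\nu$ times a product of two-term difference-reflection operators.

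The proof in \cite{GLO} goes through Macdonald polynomials at $t=0$ and a theorem of Sanderson \cite{San}. The extension to simply-laced algebras conjectured there follows from the work of Ion \cite{I}, Cherednik \cite{Ch} and Braverman and Finkelberg \cite{BF1}. Twisted algebras are treated in \cite{BF2}, and non-stable Demazure modules in \cite{CO}. For recent work on the Hamiltonians see \cite{QK}. On the Demazure side all of this concerns level one.

At higher level the closest result is due to Di Francesco and Kedem \cite{DK}. They found Toda type equations for fusion products of Kirillov--Reshetikhin modules in type $A$. These products include the Demazure modules whose highest weight is divisible by $k$. However, for $k>1$ their equations live on a lattice of rank $k\ell$ and involve products of modules of different levels, so they do not close on Demazure characters. At $q=1$ the problem is much simpler, since invariants commute with all Demazure operators. Difference-reflection operators arising in this way were studied by van Diejen and Emsiz \cite{vDE}. We are not aware of an earlier closed Toda system for Demazure characters of level $k>1$. Our theorem also covers level one in the untwisted non-simply-laced types, where Demazure characters differ from Macdonald polynomials at $t=0$.

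Several of our tools are borrowed. The periodic module of Section 3 is an algebraic model of the $K$-group of the semi-infinite flag manifold \cite{KNS}, \cite{O}, and the passage to it by inverting translations follows \cite{Kat}. In untwisted types the operators $T_\nu$ on this module are, up to conventions, those of the quantum alcove model, which appear in the Chevalley formula of Lenart, Naito and Sagaki \cite{LNS}. Reading off Toda operators from a diagonal matrix entry is an idea found in \cite{O}. Demazure operators with a real shift are close to the truncated operators of \cite{SSV}. The new points are the action on the weight lattice at level $k$, the formula for the Hamiltonians and the resulting characterization of Demazure characters. The proofs use only standard facts on affine Lie algebras and the Demazure character formula.

One would like the theorem to hold for all Demazure modules, stable or not. We show that this is false for $\widehat{\mathfrak{sl}}_2$ at every level $k\geq2$. For $k>1$ we do not obtain analogs of the Gelfand--Zetlin sum or of the matrix element formula of \cite{GLO}.

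The plan is as follows. Section 1 recalls affine Demazure characters. In Section 2 we define the Toda chain of level $k$ and give examples. In Section 3 its Whittaker function is identified with the Demazure character. Section 4 contains the counterexample for non-stable modules.

\section{Affine Demazure characters}

In this section we fix notation, following \cite{Kac}, and collect the facts that we need.

Let $\hg$ be an affine Kac--Moody algebra, twisted or not, with simple roots $\alpha_0,\ldots,\alpha_\ell$. Let $\g$ be the simple Lie algebra with simple roots $\alpha_1,\ldots,\alpha_\ell$. We denote by $\mathfrak h$, $W$ and $P\supset P_+$ its Cartan subalgebra, Weyl group, weights and dominant weights. We write $w_0$ for the longest element of $W$ and $\chi_\lambda$ for the irreducible characters. A weight of $\hg$ has the form $\xi=k\Lambda_0+\bar\xi+n\delta$ with $\bar\xi\in\mathfrak h^*$. Let $a_0=2$ in type $A_{2\ell}^{(2)}$ and $a_0=1$ otherwise, and put
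$$
\hP_k=k\Lambda_0+P+a_0^{-1}\ZZ\delta,\qquad q=e^\delta,\qquad \KK=\ZZ[q^{\pm1/a_0}],\qquad \CA=\ZZ[\hP_0]=\KK[P].
$$
The affine Weyl group $\hW$ is the semidirect product of $W$ and the translations $t_\gamma$, where $\gamma$ runs over a lattice $L\subset P$ of finite index. For $\xi$ of level $k$,
$$
t_\gamma\xi=\xi+k\gamma-\big((\bar\xi,\gamma)+\tfrac k2(\gamma,\gamma)\big)\delta .
$$

For a real root $\beta$, the weight $\bar\beta\in P$ is a root of $\g$ or, in type $A^{(2)}_{2\ell}$, possibly half of a root. Let $\Phi$ be the set of real roots $\beta$ such that $\bar\beta$ is a positive multiple of a positive root. We say that $x\in\hW$ is {\it above} $\beta\in\Phi$ if $x^{-1}\beta>0$. We call $x$ {\it dominant} if it is above $\alpha_1,\ldots,\alpha_\ell$, that is, if it is the shortest element of $Wx$. For any $x$, the element $t_\gamma x$ is dominant when $\gamma$ is deep in the dominant cone. Besides the usual length $l(x)$ we use Lusztig's generic length \cite{Lu}
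$$
d(x)=\#\{\beta\in\Phi:\ \beta<0,\ x^{-1}\beta>0\}-\#\{\beta\in\Phi:\ \beta>0,\ x^{-1}\beta<0\}.
$$

\begin{lem}\label{length}
\begin{enumerate}
\item $d(xs_j)=d(x)+1$ if $xs_j\alpha_j\in\Phi$, and $d(xs_j)=d(x)-1$ otherwise.
\item $d(t_\gamma x)=d(t_\gamma)+d(x)$.
\item If $x$ is dominant, then $d(x)=l(x)$.
\item For $\beta\in\Phi$, one has $d(s_\beta x)<d(x)$ if and only if $x$ is above $\beta$.
\end{enumerate}
\end{lem}

\begin{pf}
The chambers of $x$ and $xs_j$ are separated only by $\pm x\alpha_j$, which gives (1). Since $t_\gamma\Phi=\Phi$, (2) follows from (1) by induction on $l(x)$. A dominant $x$ is above every positive root in $\Phi$, which gives (3). In (4) we may assume, by (2), that $x$ and $s_\beta x$ are dominant. Then $\beta<0$, and the claim is the usual criterion for $l(s_\beta x)<l(x)$.
\end{pf}

For $m\in\ZZ$ define operators on $\ZZ[\hP_k]$ by
$$
D_j^{(m)}=\frac{1}{1-e^{\alpha_j}}\big(s_j-e^{(m+1)\alpha_j}\big),\qquad j=0,\ldots,\ell .
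$$
Here $D_j=D_j^{(0)}$ is the Demazure operator. A direct calculation gives, for $\mu\in\hP_0$,
\begin{equation}\label{Drel}
D_j^{(m)}-D_j^{(m-1)}=e^{m\alpha_j},\qquad
e^\mu D_j^{(m)}=D_j^{(m+\pr{\mu}{\alpha_j^\vee})}e^{s_j\mu},\qquad
D_j^{(m)}D_j^{(-m-1)}=0,
\end{equation}
\begin{equation}\label{Dval}
D_j^{(m)}e^\zeta=e^{s_j\zeta}\ \text{ if }\ \pr{\zeta}{\alpha_j^\vee}+m=0,\qquad
D_j^{(m)}e^\zeta=0\ \text{ if }\ \pr{\zeta}{\alpha_j^\vee}+m=-1 .
\end{equation}
By \eqref{Drel}, the algebra $\CB_j$ generated by $\CA$ and $D_j$ is a free right $\CA$-module with basis $1,D_j^{(m)}$, for any $m$.

Let $D_w$ be the product of the $D_j$ along a reduced word of $w$. For a dominant integral weight $\Lambda$ of $\hg$, the Demazure module $V_w(\Lambda)$ is generated over the Borel subalgebra by the extremal vector of weight $w\Lambda$. Its character is $D_we^\Lambda$ (\cite{Ku}, \cite{M}).

Fix $k\geq1$. For $\lambda\in P_+$ write $k\Lambda_0+\lambda=x\Lambda$ with $x$ and $\Lambda$ dominant. Up to a shift of grading, the modules $V_{w_0x}(\Lambda)$ are all the $\g$-stable Demazure modules of level $k$. Put $\CD_x=D_{w_0}D_x=D_{w_0x}$ for dominant $x$, and
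$$
F_\lambda=e^{-k\Lambda_0}\,{\rm ch}\,V_{w_0x}(\Lambda)=e^{-k\Lambda_0}\,\CD_xe^\Lambda\ \in\ \CA^W .
$$
In particular $F_0=1$. The second part of the next lemma underlies the factorization theorems of \cite{FL} and \cite{CSVW}.

\begin{lem}\label{basis}
\begin{enumerate}
\item The $F_\lambda$, $\lambda\in P_+$, form a $\KK$-basis of $\CA^W$.
\item If $x\in\hW$ and $\gamma\in L$ are dominant, then $\CD_{t_\gamma}\CD_x=\CD_{t_\gamma x}$.
\end{enumerate}
\end{lem}

\begin{pf}
The weights of $V_{w_0x}(\Lambda)$ are $k\Lambda_0+\mu+n\delta$ with $n\geq0$, and the part with $n=0$ has character $\chi_\lambda$. By \cite[Proposition 11.4]{Kac}, $(\mu,\mu)+2kn\leq(\lambda,\lambda)$. Hence $F_\lambda-\chi_\lambda$ is a combination of the $\chi_\mu$ with $(\mu,\mu)<(\lambda,\lambda)$, which proves (1).

For $1\leq i\leq\ell$ we have $w_0t_\gamma\alpha_i<0$, so $\CD_{t_\gamma}D_{w_0}=\CD_{t_\gamma}$. The element $t_\gamma x$ is dominant, and $l(t_\gamma x)=l(t_\gamma)+l(x)$ by Lemma \ref{length}. This proves (2).
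\end{pf}

\section{$q$-deformed Toda chain of level $k$}

Let $\CV_k$ be the free abelian group with basis $\ket\xi$, $\xi\in\hP_k$. It is a $\KK$-module with $q^n\ket\xi=\ket{\xi+n\delta}$. The vectors $\ket\lambda=\ket{k\Lambda_0+\lambda}$, $\lambda\in P$, form a $\KK$-basis. Let $\CV_k^+$ be the $\KK$-span of those with $\lambda\in P_+$. A function $\Psi$ on $P$ extends $\KK$-linearly to $\CV_k$, and an operator $\sE$ on $\CV_k$ acts on functions by $(\sE\Psi)(\lambda)=\Psi(\sE\ket\lambda)$.

\subsection{Wall-crossing operators}

An {\it integral wall} is a hyperplane $\Pi=\{y\in\mathfrak h_\RR^*:\pr{y}{\beta^\vee}=c\}$, where $\beta$ is a real root and $c\in\ZZ$. These walls form a locally finite arrangement. It is invariant under translations by $P$ and under reflections in its own walls. A point on no wall is called {\it regular}. We fix $y_0$ with $0<\pr{y_0}{\beta^\vee}<1$ for all $\beta\in\Phi$.

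Let $\Phi_\Pi$ be the set of $\beta\in\Phi$ such that $\pr{\,\cdot\,}{\beta^\vee}$ takes a constant integer value $c_\beta$ on $\Pi$. A {\it crossing} of $\Pi$ is a pair $(y,y')$ of regular points which are mirror images in $\Pi$ and are separated by no other wall. Its sign is $\ve=1$ if $\pr{y}{\beta^\vee}>c_\beta$ for $\beta\in\Phi_\Pi$, and $\ve=-1$ otherwise. For $\beta\in\Phi_\Pi$ we have
\begin{equation}\label{mirror}
s_\beta y\equiv y'-c_\beta\beta,\qquad s_\beta y'\equiv y-c_\beta\beta\pmod{\RR\delta}.
\end{equation}
Call $\beta\in\Phi_\Pi$ a {\it step} for $x$ if $d(s_\beta x)=d(x)-1$.

\begin{lem}\label{near}
Each $x$ has at most one step in $\Phi_\Pi$. It can only be the nearest root of $\Phi_\Pi$ above which $x$ lies.
\end{lem}

\begin{pf}
In the space of real weights of level one modulo $\delta$, the roots of $\Phi_\Pi$ define distinct parallel hyperplanes, permuted by the reflection in any one of them. Let a point of the chamber of $x$ have height $h>0$, and let the nearest hyperplane under it have height $0$. Suppose that $\beta'\in\Phi_\Pi$ has height $-h'<0$. There is a hyperplane at height $h'$, so $h<h'$.

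Now $s_{\beta'}$ is the product of the reflections at heights $0,-h',-2h'$. Applied in this order, they move the point to the heights $-h$, $h-2h'$, $-h-2h'$. Each of them lowers $d$ by Lemma \ref{length}(4). Hence $d(s_{\beta'}x)\leq d(x)-3$. By the same lemma, $x$ is above each of its steps.
\end{pf}

For regular $y$ and $\xi\in\hP_k$, the weight $\xi+y$ is orthogonal to no real root. Let $x_y(\xi)$ be the element $x$ such that $x^{-1}(\xi+y)$ is dominant. It depends only on the alcove containing $y$.

\begin{de}\label{defR}
Let $(y,y')$ be a crossing of $\Pi$ with sign $\ve$. If $x_y(\xi)$ has a step $\beta\in\Phi_\Pi$, and the integer $n=\pr{\xi}{\beta^\vee}+c_\beta\geq0$ is not zero, put
$$
\sR\ket\xi=\ket\xi+\ve\,\ket{\xi-n\beta}.
$$
Otherwise put $\sR\ket\xi=\ket\xi$.
\end{de}

For $\nu\in P$ let $N=N(\nu)$ be the number of walls separating $y_0$ from $y_0+\nu$. Choose a path from $y_0$ to $y_0+\nu$ which meets only these walls, once each and one at a time. Let $\Pi_1,\ldots,\Pi_N$ be the walls in the order of crossing, with signs $\ve_a$ and operators $\sR_a$. Define
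$$
\sT_\nu=\sS_\nu\,\sR_N\cdots\sR_1,\qquad \sS_\nu\ket\xi=\ket{\xi+\nu},\qquad \sQ^\gamma\ket\xi=\ket{t_\gamma\xi}\quad(\gamma\in L).
$$
The choice of path turns out not to matter (Corollary \ref{algebra}).

Call a $\KK$-linear operator $\sE$ {\it homogeneous of weight} $\nu$ if $\sE\sQ^\gamma=q^{(\nu,\gamma)}\sQ^\gamma\sE$ for all $\gamma$. Each $\sR$ commutes with $\sQ^\gamma$, because $x_y(t_\gamma\xi)=t_\gamma x_y(\xi)$ and $c_{t_\gamma\beta}=c_\beta$. Hence $\sT_\nu$, like $\sS_\nu$, is homogeneous of weight $\nu$.

If $\sE$ is homogeneous of weight $\nu$ and $\sE\ket\lambda=\sum_\mu a_\mu\ket\mu$, then
$$
\sE\ket{\lambda+k\gamma}=\sum_\mu a_\mu\,q^{(\lambda+\nu-\mu,\gamma)}\,\ket{\mu+k\gamma},\qquad\gamma\in L .
$$
Thus a finite sum of homogeneous operators is a difference operator of finite order. On each of the finitely many cosets of $kL$, its coefficients are Laurent polynomials in the exponentials $q^{(\cdot,\gamma)}$.

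\begin{lem}\label{separate}
If a finite sum $\sum_\nu\sE_\nu$ of homogeneous operators of distinct weights vanishes on $\CV_k^+$, then all $\sE_\nu$ vanish.
\end{lem}

\begin{pf}
Take a regular dominant $\gamma\in L$ for which the numbers $(\nu,\gamma)$ are distinct. For any $\xi$ and large $n$ we have $\sQ^{n\gamma}\ket\xi\in\CV_k^+$, so $\sum_\nu q^{n(\nu,\gamma)}\sE_\nu\ket\xi=0$. Now apply the Vandermonde determinant.
\end{pf}

\subsection{Hamiltonians}

Keep the path chosen for $\nu$. An {\it admissible sequence} consists of indices $a_1<\cdots<a_s$ and roots $\beta_i\in\Phi_{\Pi_{a_i}}$ such that $\beta_i$ is a step for $x_{i-1}$, where $x_0=1$ and $x_i=s_{\beta_i}x_{i-1}$. Its sign is $\ve_{a_1}\cdots\ve_{a_s}$, and its weight is
$$
x_s^{-1}\nu+\sum_{i=1}^sc_{\beta_i}\,x_{i-1}^{-1}\beta_i\ \in\ \hP_0 .
$$
For $\mu\in P$ define $b_{\nu\mu}=\sum\pm q^nQ^\gamma$ in the group algebra $\KK[L]$. The sum runs over the admissible sequences for which $x_s$ is a translation $t_\gamma$ and the weight is of the form $\mu+n\delta$. Each is taken with its sign. These polynomials do not depend on $k$.

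\begin{lem}\label{triang}
One has $b_{\nu\nu}=1$. For $\mu\neq\nu$, one has $b_{\nu\mu}=0$ unless $N(\mu)<N(\nu)$.
\end{lem}

\begin{pf}
The empty sequence contributes $1$ to $b_{\nu\nu}$. Take any sequence contributing to $b_{\nu\mu}$, and let $r_i:y\mapsto s_{\bar\beta_i}y+c_{\beta_i}\bar\beta_i$ be the reflection in $\Pi_{a_i}$. Since $x_s$ is a translation, $r_1\cdots r_s(y_0+\nu)=y_0+\mu$.

Apply $r_1\cdots r_i$ to the part of the path between the $i$-th chosen crossing and the next chosen crossing, or the end of the path. The folded path joins $y_0$ to $y_0+\mu$ and crosses only $N(\nu)-s$ walls. Hence $N(\mu)\leq N(\nu)-s$.
\end{pf}

Only finitely many weights have a given value of $N$. So the matrix $b$ has the inverse $b^{-1}=\sum_{n\geq0}(1-b)^n$, and each of its rows is finite.

\begin{de}\label{defH}
For $f=\sum_{\mu\in P}f_\mu e^\mu\in\CA^W$, the $q$-deformed Toda Hamiltonian of level $k$ is
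\begin{equation}\label{Ham}
\sH_f=\sum_{\mu,\nu\in P}f_\mu\,(b^{-1})_{\mu\nu}\,\sT_\nu ,
\end{equation}
where $Q^\gamma$ acts as $\sQ^\gamma$.
\end{de}

Suppose that $\hg$ is not of type $A_{2\ell}^{(2)}$. Then $N(\mu)=\sum_{\alpha>0}|\pr{\mu}{\alpha^\vee}|$, and $b_{\nu\mu}\neq0$ forces $\nu-\mu$ to lie in the root lattice. A minuscule weight $\omega$ minimizes $N$ on its coset. In the root lattice only $0$ has smaller $N$ than a short root $\vartheta$. Therefore
\begin{equation}\label{minus}
\sH_{\chi_\omega}=\sum_{\nu\in W\omega}\sT_\nu,\qquad\qquad
\sH_f=\sum_{\nu\in W\vartheta}(\sT_\nu-b_{\nu0})\quad\text{for }f=\sum_{\nu\in W\vartheta}e^\nu .
\end{equation}

We shall see that the $\sH_f$ preserve $\CV_k^+$. So the eigenvalue problem
\begin{equation}\label{eig}
\sH_{\chi_{\omega_i}}\Psi=\chi_{\omega_i}(z)\,\Psi\quad(i=1,\ldots,\ell),\qquad \Psi(0)=1,
\end{equation}
makes sense for functions on $P_+$. Here the $\omega_i$ are the fundamental weights of $\g$ and $z$ is a point of the maximal torus. Both $z$ and $q^{1/a_0}\neq0$ may be formal or complex. We call a solution a {\it normalized $q$-deformed Whittaker function of level $k$}.

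\subsection{Examples}

Let $\hg$ be untwisted and simply-laced. For $\xi=k\Lambda_0+\lambda$ one then has
\begin{equation}\label{dfloor}
d(x_y(\xi))=\sum_{\alpha>0}\big\lfloor(\lambda+y,\alpha)/k\big\rfloor .
\end{equation}

\noindent{\it Example 1.} Let $k=1$, and let $\Pi$ be the wall $(y,\alpha)=c$ with $\alpha>0$. If $\ve=1$, then $n=0$ and $\sR=1$. If $\ve=-1$, the only possible step is $\beta=\alpha-((\lambda,\alpha)+c-1)\delta$, with $n=1$. It takes $x_y(\xi)$ to $t_{-\alpha}x_{y'}(\xi)$, and so changes $d$ by $1-2\,{\rm ht}\,\alpha$. Hence $\sR=1$ unless $\alpha$ is simple, and for simple $\alpha$
$$
\sR\ket\lambda=\ket\lambda-q^{(\lambda,\alpha)+c-1}\ket{\lambda-\alpha}.
$$
For $\nu$ in a minuscule orbit, only the simple roots with $(\nu,\alpha_i)=1$ contribute. They are mutually orthogonal and have $c=1$. Collecting terms in \eqref{minus} gives
$$
\sH_{\chi_\omega}\ket\lambda=\sum_{\nu\in W\omega}\ \prod_{i:\,(\nu,\alpha_i)=-1}\big(1-q^{(\lambda,\alpha_i)}\big)\,\ket{\lambda+\nu}.
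$$
For $\mathfrak{sl}_{\ell+1}$ these are the Hamiltonians of \cite[Section 2.1]{GLO}, conjugated by the normalizing factor $\prod_i(q;q)_{(\lambda,\alpha_i)}$.

\medskip
\noindent{\it Example 2.} Let $\g=\mathfrak{sl}_2$, $P=\ZZ$ and $\lambda=ka+r$ with $0\leq r<k$. Then
$$
\sT_1\ket\lambda=\ket{\lambda+1}-q^{a(r+1)}\ket{ka-r-1},\qquad
\sT_{-1}\ket\lambda=\ket{\lambda-1}+(1-\delta_{r,0})\,q^{ar}\ket{ka-r-1}.
$$
The Hamiltonian $\sT_1+\sT_{-1}$ takes $\ket{ka}$ to $\ket{ka+1}+(1-q^a)\ket{ka-1}$. For $r>0$ it takes $\ket\lambda$ to
$$
\ket{\lambda+1}+\ket{\lambda-1}+q^{ar}(1-q^a)\ket{ka-r-1}.
$$

\noindent{\it Example 3.} Let $\g=\mathfrak{sl}_{\ell+1}$, with the standard vectors $e_1,\ldots,e_{\ell+1}$. All fundamental weights are minuscule, so \eqref{minus} gives the whole system \eqref{eig}. For a crossing of $y_i-y_j=c$, $i<j$, put
$$
p=\lambda+y,\qquad a=\lfloor(p_i-p_j)/k\rfloor,\qquad n=\lambda_i-\lambda_j+c-ka .
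$$
By \eqref{dfloor}, $\sR\ket\lambda=\ket\lambda+\ve q^{an}\ket{\lambda-ne_i+ne_j}$ if $n>0$ and none of $p_{i+1},\ldots,p_{j-1}$ is congruent modulo $k$ to a point of the interval $(p_j,\,p_i-ka)$. Otherwise $\sR\ket\lambda=\ket\lambda$. For $\ell=k=2$ one finds
\begin{align*}
\sT_{e_1}\ket{210}&=\ket{310}-\ket{130}-q\ket{211}+q\ket{121},\\
\sT_{e_2}\ket{210}&=\ket{220}-\ket{202}+\ket{130}-q\ket{121},\\
\sT_{e_3}\ket{210}&=\ket{211}+\ket{202}.
\end{align*}
The non-dominant terms cancel, and the sum is $\ket{310}+\ket{220}+(1-q)\ket{211}$.

\section{$q$-Whittaker functions of level $k$ as Demazure characters}

We now state the main result.

\begin{te}\label{main}
Let $\hg$ be any affine Kac--Moody algebra and let $k\geq1$.
\begin{enumerate}
\item The map $f\mapsto\sH_f$ is a homomorphism of $\KK$-algebras. In particular the Hamiltonians \eqref{Ham} commute. They preserve $\CV_k^+$.
\item The stable Demazure characters of level $k$ satisfy
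$$
(\sH_fF)(\lambda)=f\,F_\lambda,\qquad f\in\CA^W,\quad\lambda\in P_+ .
$$
\item The problem \eqref{eig} has exactly one solution, namely $\Psi(\lambda)=F_\lambda(z;q)$.
\end{enumerate}
\end{te}

By Example 1, the case $\g=\mathfrak{sl}_{\ell+1}$, $k=1$ is \cite[Theorem 3.2]{GLO}, up to the normalization of the grading and a power of $z_1\cdots z_{\ell+1}$. We first prove a form of (2) in a module that does not involve $k$, and then pass to level $k$.

\subsection{Periodic modules}

For regular $y$ let $\CM_y$ be the free right $\CA$-module with basis $v_x$, $x\in\hW$. Put
$$
m_y(x,j)=\big\lfloor-\pr{y}{(x\alpha_j)^\vee}\big\rfloor .
$$
For each $j$ we make $\CM_y$ a free right $\CB_j$-module with basis $\{v_x:d(xs_j)>d(x)\}$, by means of the first line of
\begin{equation}\label{act}
v_xD_j^{(m_y(x,j))}=\begin{cases}v_{xs_j},&d(xs_j)>d(x),\\ 0,&d(xs_j)<d(x).\end{cases}
\end{equation}
The second line follows from \eqref{Drel}, since $m_y(xs_j,j)=-m_y(x,j)-1$. We shall not need any relations between different $j$.

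A {\it morphism} is a map which is $\CB_j$-linear for every $j$. An $\CA$-linear map $E$ from $\CM_y$ to another such module is a morphism if and only if
\begin{equation}\label{morph}
(Ev_x)\,D_j^{(m_y(x,j))}=Ev_{xs_j}\qquad\text{whenever }d(xs_j)>d(x).
\end{equation}
Define $\CA$-linear maps $Q^\gamma:\CM_y\to\CM_y$ and $S_\nu:\CM_{y+\nu}\to\CM_y$, and for a crossing $(y,y')$ of $\Pi$ an $\CA$-linear map $J:\CM_y\to\CM_{y'}$, by
$$
Q^\gamma v_x=v_{t_\gamma x},\qquad S_\nu v_x=v_xe^{x^{-1}\nu},\qquad Jv_x=u(x,\beta):=v_{s_\beta x}\,e^{c_\beta x^{-1}\beta}.
$$
Here $\beta$ is the step for $x$ in $\Phi_\Pi$, and $Jv_x=0$ if there is none.

\begin{prop}\label{wall}
The maps $Q^\gamma$, $S_\nu$ and $1+\ve J:\CM_y\to\CM_{y'}$ are morphisms.
\end{prop}

\begin{pf}
For $Q^\gamma$ use $m_y(t_\gamma x,j)=m_y(x,j)$ and Lemma \ref{length}(2). For $S_\nu$ use \eqref{Drel} and $m_{y+\nu}(x,j)=m_y(x,j)-\pr{x^{-1}\nu}{\alpha_j^\vee}$.

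We check \eqref{morph} for $1+\ve J$. Let $x'=xs_j$ with $d(x')>d(x)$. Put $\eta=x'\alpha_j\in\Phi$ and $m=m_y(x,j)=\lfloor\pr{y}{\eta^\vee}\rfloor$. For any $\beta\in\Phi_\Pi$, \eqref{mirror} gives
$$
m_{y'}(s_\beta x,j)=m+\pr{c_\beta x^{-1}\beta}{\alpha_j^\vee}.
$$
So by \eqref{Drel} and \eqref{act} we have in $\CM_{y'}$
\begin{equation}\label{uD}
u(x,\beta)D_j^{(m)}=\begin{cases}u(x',\beta),&d(s_\beta x')>d(s_\beta x),\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

Let $\beta\neq\eta$. We claim that $\beta$ is a step for $x'$ if and only if it is a step for $x$ and $d(s_\beta x')>d(s_\beta x)$. The ``if'' part is clear. Conversely, let $\beta$ be a step for $x'$. Then $x'$ is above $\beta$, and so is $x$ because $\beta\neq\eta$. Hence $d(s_\beta x)<d(x)=d(s_\beta x')$. Since $d(s_\beta x)$ and $d(s_\beta x')$ differ by one, the claim follows.

If $\eta\in\Phi_\Pi$, then $\eta$ is a step for $x'$ but not for $x$, and $u(x',\eta)=v_xe^{c_\eta\alpha_j}$. Let $w$ denote this vector if $\eta\in\Phi_\Pi$, and let $w=0$ otherwise. Then \eqref{uD} and the claim give
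$$
(Jv_x)D_j^{(m)}=Jv_{x'}-w .
$$
If $\eta\notin\Phi_\Pi$, then $m_{y'}(x,j)=m$. If $\eta\in\Phi_\Pi$, then the pair $(m,m_{y'}(x,j))$ equals $(c_\eta,c_\eta-1)$ for $\ve=1$ and $(c_\eta-1,c_\eta)$ for $\ve=-1$. In all cases the first relation in \eqref{Drel} gives, in $\CM_{y'}$,
$$
v_xD_j^{(m)}=v_{x'}+\ve w .
$$
Therefore $(v_x+\ve Jv_x)D_j^{(m)}=v_{x'}+\ve Jv_{x'}$.
\end{pf}

\subsection{Hamiltonians in the periodic module}

Let $\CM=\CM_{y_0}$. In this module \eqref{act} says that $v_xD_j$ equals $v_{xs_j}$ if $d(xs_j)>d(x)$, and $v_x$ otherwise. In particular
\begin{equation}\label{gen}
v_1D_i=v_1\quad(1\leq i\leq\ell),\qquad\quad v_1D_x=v_x\quad(x\text{ dominant}).
\end{equation}
In the second formula $D_x$ acts along a reduced word, all of whose initial segments are dominant.

The path chosen for $\nu$ defines an endomorphism of $\CM$,
$$
T_\nu=S_\nu(1+\ve_NJ_N)\cdots(1+\ve_1J_1).
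$$
Let $H_f$ be given by \eqref{Ham} with $T_\nu,Q^\gamma$ in place of $\sT_\nu,\sQ^\gamma$.

For $v\in\CM$ define $\sigma_\mu(v)\in\KK[L]$ by requiring that $v-\sum_{\mu\in P}\sigma_\mu(v)\,v_1e^\mu$ involve only those $v_x$ for which $x$ is not a translation. The maps $\sigma_\mu$ are $\KK[L]$-linear. The terms of $T_\nu v_1$ correspond to the admissible sequences, so
$$
\sigma_\mu(T_\nu v_1)=b_{\nu\mu}.
$$

\begin{prop}\label{symbol}
Let $v\in\CM$ satisfy $vD_i=v$ for $1\leq i\leq\ell$. Then
$$
v=\sum_{\mu,\nu}\sigma_\mu(v)\,(b^{-1})_{\mu\nu}\,T_\nu v_1 .
$$
In particular, $H_fv_1=v_1f$ for all $f\in\CA^W$.
\end{prop}

\begin{pf}
Let $v'$ be the difference of the two sides. All $\sigma_\mu(v')$ vanish. Moreover $v'D_i=v'$ for $1\leq i\leq\ell$, by Proposition \ref{wall} and \eqref{gen}.

Suppose that $v'\neq0$. Among the $v_x$ occurring in $v'$ choose one with maximal $d(x)$, and let $g\in\CA$ be its coefficient. Since $x$ is not a translation, there is $i\in\{1,\ldots,\ell\}$ with $x\alpha_i\notin\Phi$, that is, $d(xs_i)>d(x)$. Then $v_{xs_i}$ does not occur in $v'$. But it occurs in $v'D_i$, with coefficient $s_i(g)\neq0$. This is a contradiction.

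For the last statement take $v=v_1f$. It satisfies the hypothesis because $f$ commutes with $D_1,\ldots,D_\ell$, and $\sigma_\mu(v)=f_\mu$.
\end{pf}

\subsection{Passage to level $k$}

Let $\CC_y$ be the quotient of $\CM_y\otimes_\CA\ZZ[\hP_k]$ by the span of all elements $vD_j\otimes g-v\otimes D_jg$. Morphisms induce maps between these quotients. Let $[x,\xi]_y$ be the class of $v_x\otimes e^{x^{-1}\xi}$, and define
$$
\iota_y:\CV_k\to\CC_y,\qquad \iota_y\ket\xi=[x_y(\xi),\xi]_y,\qquad \iota=\iota_{y_0}.
$$
If $\eta=xs_j\alpha_j\in\Phi$, then \eqref{act} and \eqref{Dval} give
\begin{equation}\label{straight}
[xs_j,\xi]_y=\begin{cases}[x,\xi]_y,&0<\pr{\xi+y}{\eta^\vee}<1,\\ 0,&-1<\pr{\xi+y}{\eta^\vee}<0.\end{cases}
\end{equation}

\begin{lem}\label{descend}
One has $T_\nu\iota=\iota\sT_\nu$ and $Q^\gamma\iota=\iota\sQ^\gamma$.
\end{lem}

\begin{pf}
The relations $Q^\gamma\iota=\iota\sQ^\gamma$ and $S_\nu\iota_{y_0+\nu}=\iota\sS_\nu$ are immediate. It remains to prove that $(1+\ve J)\iota_y=\iota_{y'}\sR$ for a crossing $(y,y')$ of $\Pi$.

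Let $x=x_y(\xi)$. Suppose that $x$ has a step $\beta\in\Phi_\Pi$, and put $n=\pr{\xi}{\beta^\vee}+c_\beta$. Then $s_\beta(\xi+c_\beta\beta)=\xi-n\beta$, so $J$ takes $[x,\xi]_y$ to $[s_\beta x,\xi-n\beta]_{y'}$. By \eqref{mirror}, $\xi-n\beta+y'\equiv s_\beta(\xi+y)$ modulo $\RR\delta$, so $x_{y'}(\xi-n\beta)=s_\beta x$. Thus
\begin{equation}\label{two}
(1+\ve J)\,\iota_y\ket\xi=[x,\xi]_{y'}+\ve\,\iota_{y'}\ket{\xi-n\beta},
\end{equation}
where the last term is omitted if there is no step.

If $x_{y'}(\xi)=x$, then $n\neq0$, and \eqref{two} is the required formula. Otherwise $\xi+y$ and $\xi+y'$ are separated by exactly one root $\eta\in\Phi$. It lies in $\Phi_\Pi$ and satisfies $\pr{\xi}{\eta^\vee}+c_\eta=0$. So $x_{y'}(\xi)=s_\eta x$ is adjacent to $x$, and there are two cases.

If $\ve=-1$, then $x$ is not above $\eta$. Hence $\beta\neq\eta$ and $n\neq0$. By the first line of \eqref{straight}, $[x,\xi]_{y'}=\iota_{y'}\ket\xi$, as required.

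If $\ve=1$, then $\beta=\eta$ and $n=0$. By the second line of \eqref{straight}, $[x,\xi]_{y'}=0$. So \eqref{two} equals $\iota_{y'}\ket\xi=\iota_{y'}\sR\ket\xi$.
\end{pf}

By Lemma \ref{basis}(1), the $\KK$-linear map
$$
\CF:\CV_k^+\to\ZZ[\hP_k]^W,\qquad \CF\ket\lambda=e^{k\Lambda_0}F_\lambda ,
$$
is an isomorphism. For $x=x_{y_0}(\xi)$ the weight $x^{-1}\xi$ is dominant, since $y_0$ may be taken arbitrarily small. If $\bar\xi\in P_+$, then this $x$ is dominant and $\CF\ket\xi=\CD_xe^{x^{-1}\xi}$. Lemma \ref{basis}(2) now gives
\begin{equation}\label{raise}
\CD_{t_\gamma}\CF=\CF\,\sQ^\gamma\qquad\text{for dominant }\gamma\in L .
\end{equation}

\begin{lem}\label{left}
There is a $\KK$-linear map $\pi:\CC_{y_0}\to\CV_k$ with $\pi\iota=1$ and $\pi(v_1\otimes g)=\CF^{-1}(D_{w_0}g)$.
\end{lem}

\begin{pf}
Choose $\gamma$ such that $t_\gamma x$ is dominant, and put
$$
\pi(v_x\otimes g)=\sQ^{-\gamma}\CF^{-1}(\CD_{t_\gamma x}\,g).
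$$
By Lemma \ref{basis}(2) and \eqref{raise}, this does not change if a dominant element is added to $\gamma$. So it is independent of $\gamma$.

Since $\CM$ is free over each $\CB_j$, the relations defining $\CC_{y_0}$ are spanned by the elements $v_{xs_j}\otimes g-v_x\otimes D_jg$ with $d(xs_j)>d(x)$. If $t_\gamma x$ and $t_\gamma xs_j$ are both dominant, then $\CD_{t_\gamma xs_j}=\CD_{t_\gamma x}D_j$ by Lemma \ref{length}. So $\pi$ kills these relations. Finally, $\pi\iota\ket\xi=\sQ^{-\gamma}\ket{t_\gamma\xi}=\ket\xi$.
\end{pf}

\noindent{\it Proof of Theorem \ref{main}}: Let $\lambda\in P_+$, $\xi=k\Lambda_0+\lambda$, $x=x_{y_0}(\xi)$ and $\Lambda=x^{-1}\xi$. By \eqref{gen}, $\iota\ket\lambda=v_1\otimes D_xe^\Lambda$ in $\CC_{y_0}$. Lemma \ref{descend} and Proposition \ref{symbol} give
$$
\iota\,\sH_f\ket\lambda=H_fv_1\otimes D_xe^\Lambda=v_1\otimes fD_xe^\Lambda .
$$
Apply $\pi$. Since $f$ commutes with $D_{w_0}$, we obtain
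$$
\sH_f\ket\lambda=\CF^{-1}\big(f\,\CF\ket\lambda\big).
$$
Thus $\sH_f$ preserves $\CV_k^+$, and (2) holds. It also follows that $\sH_f\sH_g-\sH_{fg}$ vanishes on $\CV_k^+$. This operator is a finite sum of homogeneous ones, so it is zero by Lemma \ref{separate}. As $\sH_1=1$, this proves (1).

By (2), $F_\lambda(z;q)$ solves \eqref{eig}. Let $\Psi$ be any solution. The fundamental characters generate $\CA^W$, so $\sH_f\Psi=f(z)\Psi$ for all $f\in\CA^W$. For $f=F_\lambda$ we have $\sH_f\ket0=\ket\lambda$. Hence $\Psi(\lambda)=(\sH_f\Psi)(0)=F_\lambda(z;q)$, which proves (3).\ $\Box$

\medskip
By Lemma \ref{separate}, $\sH_f$ is the only finite sum of homogeneous operators which preserves $\CV_k^+$ and satisfies (2). The next statement shows that the chains of different levels are representations of a single system.

\begin{cor}\label{algebra}
The operators $\sT_\nu$ do not depend on the chosen paths. The operators $\sQ^\gamma\sT_\nu$ form a $\KK$-basis of an algebra $\CE_k$. Matching these bases gives an isomorphism of algebras $\CE_1\to\CE_k$, which takes each $\sH_f$ to $\sH_f$.
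\end{cor}

\begin{pf}
The endomorphism $T_\nu$ of $\CM$ is homogeneous of weight $\nu$ with respect to the $Q^\gamma$. Let $E$ be any such endomorphism. By Proposition \ref{symbol}, $E$ agrees on $v_1$ with a sum $\sum_\mu g_\mu T_\mu$, where $g_\mu\in\KK[L]$. By \eqref{gen} the two agree on all $v_x$ with $x$ dominant. The proof of Lemma \ref{separate} then gives $E=g_\nu T_\nu$.

If $E$ is constructed from another path, then $\sigma_\nu(Ev_1)=1$ by Lemma \ref{triang}, so $g_\nu=1$. Taking $E=T_\mu T_{\nu-\mu}$ shows that the $Q^\gamma T_\nu$ span an algebra. By Lemmas \ref{descend} and \ref{left}, this algebra acts on each $\CV_k$ through the operators $\sQ^\gamma\sT_\nu$.

These operators are linearly independent. Indeed, by Lemma \ref{separate} we may fix $\nu$. The vector $\sT_\nu\ket\xi$ is nonzero, as it contains $\ket{\xi+\nu}$ with coefficient $1$, and $\CV_k$ is free over the domain $\KK[L]$.
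\end{pf}

For simply-laced $\hg$ and $k=1$, the $F_\lambda$ are Macdonald polynomials at $t=0$ \cite{I}. The $\sH_f$ are then their Pieri operators, that is, the usual $q$-deformed Toda Hamiltonians in the normalized form \cite{Ch}, \cite{BF1}. So in this case the Demazure characters of every level are eigenfunctions of the usual Hamiltonians, taken in the representation $\CV_k$ of $\CE_1$.

\section{Demazure modules which are not stable}

For any $\xi\in\hP_k$ write $\xi=x\Lambda$ with $\Lambda$ dominant, and put $\kappa_\xi=D_xe^\Lambda$. By the estimate used in Lemma \ref{basis}, $\kappa_\xi-e^\xi$ involves only weights $\zeta$ with $(\bar\zeta,\bar\zeta)<(\bar\xi,\bar\xi)$, or with $\bar\zeta\in W\bar\xi$ and $\bar\zeta>\bar\xi$. So the $\kappa_\xi$ form a basis of $\ZZ[\hP_k]$, and multiplication by $f\in\CA^W$ has a well-defined matrix in this basis. We show that this matrix need not be a difference operator of finite order, even if the action of $W$ is allowed.

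\begin{prop}
Let $\hg=\widehat{\mathfrak{sl}}_2$, and let $\omega$ be the fundamental weight of $\mathfrak{sl}_2$. Let $k\geq2$, $a\geq2$ and $\xi=k\Lambda_0+ka\omega$. Then the expansion of $\chi_\omega\kappa_\xi$ contains, with nonzero coefficient, a character $\kappa_{\Lambda'}$ with $0<\pr{\Lambda'}{\alpha_1^\vee}<k$. In particular, its terms do not stay within a bounded distance of $\pm\bar\xi$ as $a\to\infty$.
\end{prop}

\begin{pf}
Let $x=s_0s_1s_0\cdots$ have length $a$. At level $k$ its chamber is $ka<\pr{\,\cdot\,}{\alpha_1^\vee}<k(a+1)$. Let $x'$ and $x''$ be obtained from $x$ by deleting the last and the first letter respectively. Put $\widehat D_j=D_j-1$, and let $\widehat D_x$ be the product of these operators along the word of $x$.

By \eqref{Drel}, $D_j\widehat D_j=0$, and $e^\mu D_j$ equals $\widehat D_je^{s_j\mu}$ if $\pr{\mu}{\alpha_j^\vee}=-1$ and $D_je^{s_j\mu}+e^\mu$ if $\pr{\mu}{\alpha_j^\vee}=1$. Induction on $a$ gives
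$$
e^\omega D_x=\widehat D_x\,e^{x^{-1}\omega},\qquad
e^{-\omega}D_x=D_x\,e^{-x^{-1}\omega}+D_{x'}\,e^{-(x')^{-1}\omega}+\widehat D_{x''}\,e^{-(x'')^{-1}\omega}.
$$
Here $-(x'')^{-1}\omega=-x^{-1}s_0\omega=x^{-1}\omega-\delta$.

Apply these identities to $e^\Lambda$, where $\Lambda=x^{-1}\xi=(x')^{-1}\xi$. In the second one, the first term vanishes by \eqref{Dval} and the next gives $\kappa_{\xi-\omega}$. Since $k\geq2$, the weight $\Lambda'=x^{-1}(\xi+\omega)$ is regular dominant. We obtain
$$
\chi_\omega\kappa_\xi=\kappa_{\xi-\omega}+\big(\widehat D_x+q^{-1}\widehat D_{x''}\big)e^{\Lambda'}.
$$
Expand the operator in brackets in the $D_w$. The term $w=1$ contributes $(-1)^a(1-q^{-1})\kappa_{\Lambda'}$. All other terms, including $\kappa_{\xi-\omega}$, are multiples of characters $\kappa_\zeta$ with $\bar\zeta\neq\bar\Lambda'$.
\end{pf}

Thus the stability condition in Theorem \ref{main} cannot be removed.

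\end{document}
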